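\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda_{1,p}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\can}{\mathrm{can}}

\begin{document}

\title[Conformal bounds for the $p$-Laplacian: a short proof]{A short proof of the conformal bounds for the first eigenvalue of the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed connected manifold of dimension $m\geq 2$. Matei showed that, among the metrics of volume one in a conformal class on $M$, the first eigenvalue $\la$ of the $p$-Laplacian is controlled by the conformal volume if $1<p\leq m$, and is unbounded if $p>m$. We give short proofs of both statements, with the same constant in the first. The upper bound needs only the ordinary center of mass and H\"older's inequality. Large eigenvalues come from an explicit conformal change inside one coordinate ball, estimated by integrating along chords. The consequences for surfaces are recovered as well.
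\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected manifold without boundary, of dimension $m\geq 2$, and let $p>1$. A Riemannian metric $g$ on $M$ determines a measure $\nu_g$ and the $p$-Laplacian $\Delta_pu=-\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. The least $\lambda>0$ for which $\Delta_pu=\lambda|u|^{p-2}u$ has a nonzero solution is denoted by $\la(M,g)$. It equals the infimum of $\int_M|du|^p\,\nu_g\big/\int_M|u|^p\,\nu_g$ over the nonzero $u\in W^{1,p}(M)$ with $\int_M|u|^{p-2}u\,\nu_g=0$, see \cite{Ve}. This constraint says exactly that the convex function $c\mapsto\int_M|u-c|^p\,\nu_g$ is minimal at $c=0$. We thus have the familiar equivalent formula
\begin{equation}\label{var}
\la(M,g)=\inf_{u\ \mathrm{nonconstant}}\ \frac{\int_M|du|^p\,\nu_g}{\min_{c\in\R}\int_M|u-c|^p\,\nu_g}\,.
\end{equation}
By density, it makes no difference whether $u$ ranges over $W^{1,p}(M)$ or $C^\infty(M)$. We use nothing else about $\la$.

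Write $\mathcal M(M)$ for the set of metrics of volume one. Rescaling a metric $g$ so that it lies in $\mathcal M(M)$ turns its eigenvalue into $\la(M,g)\Vol(M,g)^{p/m}$. For $p=2$, the eigenvalue is bounded on $\mathcal M(M)$ if $m=2$ \cite{He,YY,LY,Ka} and unbounded if $m\geq3$ \cite{CD}, while it is always bounded on the part of $\mathcal M(M)$ lying in one conformal class \cite{LY,EI1}.

For general $p$, Matei proved unboundedness on $\mathcal M(M)$ when $m\geq3$ \cite{Ma2}. She then showed in \cite{Ma3} that a conformal bound exists precisely when $p\leq m$. Her method for the upper bound was taken up by Chen and Wei \cite{CW}. Colbois and Provenzano \cite{CP} used decompositions of metric measure spaces to bound all the variational eigenvalues for $p\leq m$, in terms of a different conformal invariant; for $p>m$ they refer to \cite{Ma3}. Here we reprove both halves of Matei's theorem.

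$\bullet$ For $1<p\leq m$, the proof in \cite{Ma3} adapts the scheme of Hersch and Li--Yau to the nonlinear constraint. It requires a balancing lemma for each $p$, which rests on Borsuk's theorem on odd maps, and separate estimates for $p<2$ and $p\geq2$. We keep the scheme but show that the test functions need not satisfy the constraint. Hersch's linear balancing and one duality estimate cover every $p$.

$\bullet$ For $p>m$, the proof in \cite{Ma3} starts on the sphere, where the volume is concentrated near the equator. It proceeds by radial averaging, a compactness argument, comparison with a Dirichlet problem and smoothing. The metrics are then moved to $M$ by means of Neumann eigenvalues and the perturbation theorem of \cite{Ma1}. We keep Matei's idea of concentrating the volume near a hypersurface and need none of these steps. The metric is written down directly on $M$, and the only tool is Morrey's inequality for a fixed metric.

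In particular, on a surface $\la$ is bounded on $\mathcal M(M)$ if and only if $p\leq2$.

\section{The case $1<p\leq m$: the bound by the conformal volume}

Let $[g]$ be the conformal class of $g$, and let $G(n)$ be the conformal group of the unit sphere $(S^n,\can)\subset\R^{n+1}$. Following Li and Yau \cite{LY}, put
$$
V_n^c(M,[g])=\inf_\phi\ \sup_{\gamma\in G(n)}\Vol\big(M,(\gamma\circ\phi)^*\can\big),
$$
where $\phi$ ranges over the conformal immersions of $(M,g)$ into $S^n$ and $\inf\emptyset=\infty$. This conformal invariant is finite for large $n$ \cite{LY,EI1}.

\begin{theorem}[Matei \cite{Ma3}]\label{upper}
If $1<p\leq m$ and $g\in\mathcal M(M)$, then for every $n$
$$
\la(M,g)\leq m^{\frac p2}\,(n+1)^{|\frac p2-1|}\,V_n^c(M,[g])^{\frac pm}.
$$
\end{theorem}

For a non-orientable surface, the genus below is that of the orientable double cover.

\begin{corollary}\label{surf}
Let $m=2$, $1<p\leq2$ and $\ell=\big\lfloor\frac{\operatorname{genus}(M)+3}{2}\big\rfloor$. Every $g\in\mathcal M(M)$ satisfies
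$$
\la(M,g)\leq
\begin{cases}
3^{1-\frac p2}(8\pi\ell)^{\frac p2}&\text{if $M$ is orientable,}\\
3^{1-\frac p2}(16\pi\ell)^{\frac p2}&\text{otherwise.}
\end{cases}
$$
\end{corollary}

\begin{remark}
For $p=2$, Theorem \ref{upper} goes back to \cite{LY,EI1}, and Corollary \ref{surf} to \cite{He,YY,EI2} in the orientable case and to Karpukhin \cite{Ka} in the other. For general $p$ the orientable bound is that of \cite{Ma3}. The non-orientable bound stated there is the larger number $5^{1-p/2}(24\pi\ell)^{p/2}$; the gain comes from using Karpukhin's construction.
\end{remark}

The first of our two lemmas is Hersch's \cite{He} and does not involve $p$. We include its standard proof (see \cite{La} for the history and for other proofs).

\begin{lemma}\label{hersch}
Let $g\in\mathcal M(M)$ and let $\phi:M\to S^n$ be a continuous map with finite fibers. Then $\int_M\gamma\circ\phi\;\nu_g=0$ for some $\gamma\in G(n)$.
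\end{lemma}

\begin{proof}
For $a\in\R^{n+1}$ with $|a|\leq1$ and $x\in S^n\setminus\{-a\}$, set
$$
\gamma_a(x)=a+(1-|a|^2)\,\frac{x+a}{|x+a|^2}\,.
$$
Expanding the square gives $|\gamma_a(x)|=1$. If $|a|<1$, then $\gamma_a$ is an inversion followed by a similarity, so $\gamma_a\in G(n)$. If $|a|=1$, then $\gamma_a\equiv a$. As $\phi^{-1}(-a)$ is a null set, dominated convergence shows that $a\mapsto\int_M\gamma_a\circ\phi\;\nu_g$ is continuous on the closed unit ball. This map is the identity on the boundary, so by Brouwer's theorem it vanishes at an interior point.
\end{proof}

The second lemma shows that this linear normalization suffices for all $p$. We write $|d\psi|^2=\sum_i|d\psi_i|^2$.

\begin{lemma}\label{dual}
Let $p>1$ and $g\in\mathcal M(M)$. If $\psi:M\to S^n$ is Lipschitz and $\int_M\psi\,\nu_g=0$, then
$$
\la(M,g)\leq(n+1)^{|\frac p2-1|}\int_M|d\psi|^p\,\nu_g\,.
$$
\end{lemma}

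\begin{proof}
Put $\lambda=\la(M,g)$ and $q=p/(p-1)$. By \eqref{var} there are constants $c_i$ with $\lambda\int_M|\psi_i-c_i|^p\,\nu_g\leq\int_M|d\psi_i|^p\,\nu_g$. Since $\sum_i\psi_i^2=1$ and each $\psi_i$ has mean zero, H\"older's inequality gives
$$
1=\int_M\sum_i(\psi_i-c_i)\psi_i\;\nu_g
\leq\lambda^{-\frac1p}\Big(\int_M\sum_i|d\psi_i|^p\,\nu_g\Big)^{\frac1p}
\Big(\int_M\sum_i|\psi_i|^q\,\nu_g\Big)^{\frac1q}.
$$
For $r\geq1$, the $\ell^r$ norm on $\R^{n+1}$ is at most $(n+1)^{\max(\frac1r-\frac12,0)}$ times the Euclidean norm. Apply this with $r=p$ to the first sum and with $r=q$ to the second. Because $\frac1q-\frac12=-(\frac1p-\frac12)$, the two exponents add up to $|\frac1p-\frac12|$. Hence $\lambda^{1/p}\leq(n+1)^{|\frac1p-\frac12|}\big(\int_M|d\psi|^p\,\nu_g\big)^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
A conformal immersion $\phi:M\to S^n$ has finite fibers, so Lemma \ref{hersch} provides $\gamma\in G(n)$ such that $\psi=\gamma\circ\phi$ has mean zero. We have $\psi^*\can=\frac1m|d\psi|^2g$, and since $p\leq m$,
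\begin{equation}\label{energy}
\int_M|d\psi|^p\,\nu_g\leq\Big(\int_M|d\psi|^m\,\nu_g\Big)^{\frac pm}
=m^{\frac p2}\Vol(M,\psi^*\can)^{\frac pm}.
\end{equation}
Insert this in Lemma \ref{dual}, bound the volume by its supremum over $\gamma$, and take the infimum over $\phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{surf}]
Suppose that $\phi:M\to S^2$ is Lipschitz, conformal almost everywhere, and at most $k$-to-one. The balanced map $\psi=\gamma\circ\phi$ has the same properties, so $\Vol(M,\psi^*\can)\leq4\pi k$ by the area formula. Lemma \ref{dual} and \eqref{energy} then give $\la(M,g)\leq3^{1-p/2}(8\pi k)^{p/2}$.

A compact Riemann surface of genus $s$ carries a nonconstant meromorphic function of degree at most $\lfloor(s+3)/2\rfloor$ \cite{GH}. So we may take $k=\ell$ if $M$ is orientable.

Otherwise we argue as in \cite{Ka}, with a small variation. Take such a function $f$ on the orientable double cover, let $\sigma$ be the antiholomorphic deck involution, and put $f^*=\overline{f\circ\sigma}$. One of the meromorphic functions $f+f^*$ and $i(f-f^*)$ is nonconstant; call it $F$. Then $\deg F\leq2\ell$ and $F\circ\sigma=\overline F$. Identify the Riemann sphere with $S^2$ so that conjugation reverses the third coordinate. The map $(F_1,F_2,|F_3|)$ is $\sigma$-invariant and at most $4\ell$-to-one. It descends to a map $\phi$ as above with $k=2\ell$.
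\end{proof}

\section{The case $p>m$}

We recall Morrey's inequality. If $(\Omega,g)$ is a compact connected $m$-dimensional manifold with smooth boundary and $p>m$, there is a constant $C$ such that
\begin{equation}\label{morrey}
|u(x)-u(x')|^p\leq C\int_\Omega|du|^p\,\nu_g\qquad\text{for all }u\in C^\infty(\Omega),\ x,x'\in\Omega.
\end{equation}
(For a Euclidean ball or half-ball, combine \cite[Lemma 7.16]{GT} with H\"older's inequality. Finitely many such coordinate patches cover $\Omega$, and any two are joined by a chain of overlapping ones.)

\begin{theorem}[Matei \cite{Ma3}]\label{large}
If $p>m$, then for every metric $g$ on $M$ the eigenvalue $\la$ is unbounded on $[g]\cap\mathcal M(M)$.
\end{theorem}

\begin{proof}
Let $B\subset M$ be the closed unit ball of a chart with coordinates $(t,y)\in\R\times\R^{m-1}$, and let $\Omega=M\setminus\operatorname{int}B$. Since $M$ and $\partial B$ are connected, so is $\Omega$. Fix a smooth function $\chi:\R^m\to[0,1]$, not identically zero, with support in the open unit ball. For $N\geq1$ define a smooth metric $h=\rho^2g$ by
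$$
\rho=1+N\chi(Nt,y)\quad\text{on }B,\qquad\rho=1\quad\text{on }\Omega.
$$
Below, $|du|$ is taken with respect to $g$, and $C$ denotes positive constants depending only on $p$, $g$, the chart and $\chi$. On $B$, the measure $\nu_g$ is comparable to $dt\,dy$, and $|\partial_tu|\leq C|du|$.

The substitution $s=Nt$ shows that the volume is large,
\begin{equation}\label{vol}
\Vol(M,h)\geq C^{-1}N^m\int_B\chi(Nt,y)^m\,dt\,dy\geq C^{-1}N^{m-1},
\end{equation}
and that the chords $I_y=\{t:(t,y)\in B\}$, $|y|<1$, stay short:
\begin{equation}\label{chord}
\int_{I_y}\rho\,dt\leq4,\qquad\text{hence}\qquad\int_{I_y}\rho^m\,dt\leq4(2N)^{m-1}.
\end{equation}

Let $u\in C^\infty(M)$, and let $E=\int_M|du|^p\rho^{m-p}\,\nu_g$ be its $p$-energy for the metric $h$. Subtracting a constant does not change the quotient in \eqref{var}, so we may assume that $u$ vanishes somewhere in $\Omega$. As $\rho=1$ on $\Omega$, \eqref{morrey} gives $|u|^p\leq CE$ on $\Omega$, and in particular at the ends of every chord. Along a chord, H\"older's inequality, \eqref{chord} and $\rho\geq1$ give
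$$
\Big(\int_{I_y}|\partial_tu|\,dt\Big)^p
\leq\Big(\int_{I_y}\rho\,dt\Big)^{p-1}\int_{I_y}|\partial_tu|^p\rho^{1-p}\,dt
\leq C\int_{I_y}|du|^p\rho^{m-p}\,dt.
$$
Therefore $\max_{I_y}|u|^p\leq CE+C\int_{I_y}|du|^p\rho^{m-p}\,dt$, and integration in $y$ yields $\int_{|y|<1}\max_{I_y}|u|^p\,dy\leq CE$. By the second inequality in \eqref{chord},
$$
\int_M|u|^p\,\nu_h\leq\int_\Omega|u|^p\,\nu_g+CN^{m-1}\int_{|y|<1}\max_{I_y}|u|^p\,dy\leq CN^{m-1}E.
$$
Thus $\la(M,h)\geq C^{-1}N^{1-m}$ by \eqref{var}. Together with \eqref{vol} this gives
$$
\la(M,h)\Vol(M,h)^{\frac pm}\geq C^{-1}N^{(m-1)(\frac pm-1)},
$$
which tends to infinity with $N$. The left side is the first eigenvalue of the metric $\Vol(M,h)^{-2/m}h\in[g]\cap\mathcal M(M)$.
\end{proof}

\begin{remark}
The round sphere, treated separately in \cite{Ma3}, is a special case. The hypothesis $m\geq2$, implicit there, cannot be dropped, since all circles of length one are isometric.
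\end{remark}

\end{document}
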